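# Quantum-limited phase sensitivity of arbitrary pure optical probes with adaptive homodyne detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work we determine the phase sensitivity that beam splitters, homodyne detectors and classical feedforward can extract from one copy of a multimode probe. We write the Fisher information of such a receiver as the quantum Fisher information minus two penalties, and give an explicit rule for the local-oscillator phases that drives both to zero. The quantum Cramér-Rao bound is thereby approached for every pure probe, Gaussian or not, without photon counting, squeezing, or interference between the probe modes. For Gaussian probes the deficit after $K$ detection rounds is $O(1/K)$, and this rate is optimal. For $n$ photons in $N$ modes, as in boson-sampling-inspired schemes, the relative deficit is $O(n^2(n+N)^2\ln^2(8nK)/K)$. We also prove that mixed isothermal Gaussian probes admit no such receiver unless their covariance matrix carries no information about the phase.

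## I. Introduction

The ultimate sensitivity of an interferometer is set by the quantum Fisher information (QFI) $\mathcal F$, while an experiment obtains the Fisher information (FI) $F\le\mathcal F$ of the measurement it performs [1]. Since homodyne detectors are efficient and widely available, it is important to know when they close this gap. They do so for pure Gaussian models with fixed first moments [2], and for the optimal Gaussian probe of a passive circuit [3]. For generic displaced squeezed states, however, an optimization over single-mode Gaussian measurements led to the conclusion that a non-Gaussian measurement is required [4].

Valido and García-Ripoll [5] studied the multimode problem, motivated by the boson-sampling-inspired schemes of Ref. [6]. For isothermal Gaussian probes and a fixed Gaussian measurement, they expressed the FI in terms of the QFI and a measurement contribution. They found that their homodyne scheme saturates the quantum bound only for particular inputs and interferometers. Recent work has obtained the efficiency of nonadaptive Gaussian measurements near any Gaussian state [7], optimized its worst case [8], and shown that joint Gaussian readout can outperform separate readout [9].

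Adaptive methods are less completely understood. Feedback between successive copies can locate the best working point [10]. Feedback within one pulse, introduced by Wiseman, improves the measurement of a completely unknown phase [11,12]. An adaptive heterodyne-homodyne scheme reaches the QFI in one regime of reflectivity estimation [13]. General attainability theorems rely on stronger hardware. Zhou, Zou and Jiang [14] proved that adaptive local measurements are optimal for all finite-dimensional pure states, provided that arbitrary projective measurements are available on each subsystem. Receivers for continuously emitting sensors use a tailored auxiliary quantum system [15,16]. To our knowledge, no earlier result guarantees that homodyne hardware approaches the QFI on a single copy of every pure probe, or even of every pure Gaussian probe.

Here we prove that it does, for every pure state of finitely many modes. We borrow from Ref. [14] the idea of enforcing the saturation condition one subsystem at a time. Weak taps with feedforward go back to Ref. [11], and were combined with photon counters in Ref. [17] to implement binary projections. What must be shown is that a single control per mode, the local-oscillator phase, is enough, and that no information escapes into improbable outcomes.

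The paper has a general part and an applied part. Section II introduces the receiver and states the main result. Section III gives convergence rates for Gaussian and photon-number resources, and then treats thermal noise. The derivations are in the appendices.

## II. Adaptive homodyne phase sensitivity

We consider $N$ modes with annihilation operators $a_j$, total photon number $\hat n$, and quadratures $X_j(\theta)=e^{-i\theta}a_j+e^{i\theta}a_j^\dagger$. The vacuum covariance matrix is the identity $I$. All $N$ modes reach the receiver, in a pure state $\psi_\varphi$ that is differentiable in norm at the working point $\varphi_0$. We write $\psi$ for the state and $\chi\neq0$ for its derivative at $\varphi_0$, and fix the global phase so that $\langle\psi|\chi\rangle=0$.

We call the probe *regular* if $\kappa^{\hat n/2}\psi$ and $\kappa^{\hat n/2}\chi$ have finite norm for some $\kappa>1$. Gaussian, Fock, NOON and cat states sent through a passive interferometer are all regular.

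### A. Receiver and conditional states

Choose $0=t_0<t_1<\dots<t_K\le1$. In round $k$, each mode meets vacuum on a beam splitter of reflectivity
$$h_k=\frac{t_k-t_{k-1}}{1-t_{k-1}}.$$
The light reflected from mode $j$ is homodyned at a phase $\theta_{kj}$, which may depend on earlier rounds, with outcome $x_{kj}$. Thus $t_k$ is the fraction of the light detected so far. The *uniform receiver* has $t_k=k/K$ and amounts to a balanced $K$-port splitter on each mode.

Let $P_0$ be the law of the record for vacuum input, under which the outcomes are independent standard normal variables. As in linear quantum trajectory theory [12], define
$$T(\beta,w,u)=u^{\hat n/2}\exp\sum_j\Big(\beta_ja_j+\tfrac12w_ja_j^2\Big),\tag{1}$$
$$\beta_{kj}=\sum_{l\le k}\sqrt{t_l-t_{l-1}}\,e^{-i\theta_{lj}}x_{lj},\qquad w_{kj}=-\sum_{l\le k}(t_l-t_{l-1})e^{-2i\theta_{lj}}.\tag{2}$$
The unnormalized conditional state and its derivative are (App. A)
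$$\psi_k=T(\beta_k,w_k,1-t_k)\psi,\qquad\chi_k=T(\beta_k,w_k,1-t_k)\chi.\tag{3}$$
The actual law $P_\psi$ of the first $k$ rounds has density $\|\psi_k\|^2$ with respect to $P_0$. We also use the law $P_\chi$ with density $\|\chi_k\|^2/\|\chi\|^2$. The corresponding expectations are $E_0$, $E_\psi$ and $E_\chi$.

For the impossibility results we allow a larger class of measurements. In each round of a *Gaussian strategy* one adds Gaussian ancillas, applies any Gaussian unitary, and homodynes some modes. All of these choices may depend on earlier outcomes.

### B. Elements of phase estimation theory

A locally unbiased estimator obeys $\mathrm{var}(\varphi)\ge1/F\ge1/\mathcal F$, with $\mathcal F=4\|\chi\|^2$ for pure probes [1]. The last bound is the quantum Cramér-Rao bound (QCRB). Set
$$M_k=\frac{\langle\psi_k|\chi_k\rangle}{\|\psi_k\|^2},\qquad\chi_k^\perp=\chi_k-M_k\psi_k,\qquad\Delta M_k=M_k-M_{k-1}.\tag{4}$$
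The logarithmic derivative of the likelihood after $k$ rounds is $2\,\mathrm{Re}\,M_k$, so that $F=4E_\psi(\mathrm{Re}\,M_K)^2$.

Suppose that $\psi_K\ne0$, as is always the case for a regular probe with $t_K<1$ (App. A). Completeness of each round makes $M_k$ a $P_\psi$-martingale with $M_0=0$. It also gives
$$\|\chi\|^2=E_0\|\chi_K\|^2=E_\psi|M_K|^2+E_0\|\chi_K^\perp\|^2.$$
Since martingale increments are orthogonal,
$$F=\mathcal F-F_{\rm Meas}-F_{\rm Res},\tag{5}$$
$$F_{\rm Meas}=4\sum_{k=1}^KE_\psi(\mathrm{Im}\,\Delta M_k)^2,\qquad F_{\rm Res}=4E_0\|\chi_K^\perp\|^2.$$
The first penalty is the information destroyed by detection. The second is the mean QFI of the conditional state, a quantity familiar from continuous monitoring [18]. Equation (5) plays the role of the decomposition in Ref. [5], without requiring a Gaussian probe or a fixed measurement.

### C. FI analysis

We choose the phases according to
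$$\boxed{\;\theta_{k+1,j}=\arg\Big(\langle\psi_k|a_j|\chi_k^\perp\rangle-\langle\chi_k^\perp|a_j|\psi_k\rangle\Big)\;}\tag{6}$$
with $\arg0=0$. This ensures
$$\mathrm{Im}\,\langle\psi_k|X_j(\theta_{k+1,j})|\chi_k^\perp\rangle=0\quad\text{for every }j.\tag{7}$$
If the phase is generated by a Hamiltonian, the first round therefore measures, on each mode, a quadrature uncorrelated with that Hamiltonian.

**Main result.** *For every regular probe, the FI $F_K$ of the uniform receiver with rule (6) satisfies*
$$\lim_{K\to\infty}F_K=\mathcal F.\tag{8}$$
*For an arbitrary pure probe, first heterodyne a fraction $\delta$ of each mode, and then apply the same receiver to the conditional state. The total FI satisfies*
$$\lim_{\delta\to0}\lim_{K\to\infty}F_{\delta,K}=\mathcal F.\tag{9}$$

Heterodyne detection consists of two homodyne detections, so both receivers use only vacuum ancillas, beam splitters and homodyne detectors. There is no conflict with Ref. [4], because feedforward makes the overall measurement non-Gaussian even though each component is Gaussian.

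The proof controls the two penalties separately. A round of small reflectivity $h$ changes $M_k$ by an amount of order $\sqrt h$, and condition (7) makes this leading term real. The loss per round is then of order $h^2$ (App. B).

The residual term is more delicate, since it can be dominated by records that are rare for $\psi$ but common for $\chi$. In App. C we construct a Lyapunov function showing that the normalized state $\psi_k$ approaches the vacuum even when the record is drawn from $P_\chi$. Appendix D combines the two estimates.

## III. Application: Gaussian and boson-sampling resources

### A. Coherent and squeezed resources

Let $\psi_\varphi$ be Gaussian, with covariance matrix $V$ at $\varphi_0$. The spectrum of $V$ lies in $[1/v,v]$, where $v=e^{2r_{\max}}$ and $r_{\max}$ is the largest squeezing parameter. If $c_1,\dots,c_N$ are canonical operators annihilating $\psi$, then
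$$\chi=\Big(\alpha^Tc^\dagger+\tfrac12c^{\dagger T}Zc^\dagger\Big)\psi,\qquad\mathcal F=4|\alpha|^2+\mathcal F_V,\qquad\mathcal F_V=2\|Z\|_2^2.\tag{10}$$
Here $Z$ is symmetric, $\|\cdot\|_2$ is the Hilbert-Schmidt norm, and $\mathcal F_V$ is the part of the QFI carried by the covariance matrix. Appendix E shows that, for every $K$,
$$F_K\ge\mathcal F-\frac{2v}{K}\mathcal F_V.\tag{11}$$
If a fixed Gaussian unitary first maps $\psi$ to the vacuum, the bound becomes
$$F_K\ge\mathcal F-\frac{\mathcal F_V}{K}\ge\Big(1-\frac1K\Big)\mathcal F.\tag{12}$$
These bounds hold for any number of modes and any displacement. In particular, they cover the squeezed$\,\otimes\,$coherent, displaced squeezed and polychromatic configurations in which the homodyne scheme of Ref. [5] misses the QCRB.

The first inequality in (12) is sharp. Consider a phase shift $e^{-i\varphi\hat n}$ of the single-mode state defined by $a=\mu+c\cosh r+c^\dagger\sinh r$, with $\mu,r>0$. It has $\alpha=-i\mu e^r$ and $Z=-i\sinh2r$. Given $r$ and $\epsilon>0$, for all sufficiently large $\mu$, every $K$ and *every* $K$-round Gaussian strategy,
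$$F\le\mathcal F-(1-\epsilon)\frac{\mathcal F_V}{K}.\tag{13}$$
The limit in (8) therefore cannot in general be replaced by a finite number of rounds.

A few rounds already help. For $\mu e^r=\sinh2r$, no fixed Gaussian measurement exceeds $3\mathcal F/4$ (App. E). Equation (12) gives $F_K\ge[1-1/(3K)]\mathcal F$, which is $5\mathcal F/6$ for two rounds.

### B. Resources with bounded photon number

Suppose that $\psi_\varphi$ contains at most $n\ge1$ photons, as in the single-photon interferometers of Ref. [6]. Put
$$\lambda=12n+3,\qquad\Lambda=16n+8N.$$
Use rule (6) with constant reflectivity $h=s/(1+s)$. For $s\Lambda\le1/2$, Eqs. (B2) and (C4) give
$$\frac{F_{\rm Meas}}{\mathcal F}\le3K(s\Lambda)^2,\qquad\frac{F_{\rm Res}}{\mathcal F}\le8n(1+s)^{-K/\lambda}.\tag{14}$$
Taking $s=2\lambda\ln(8nK)/K$ and using $\ln(1+s)\ge s/2$, we obtain
$$1-\frac F{\mathcal F}\le\frac{1+12\lambda^2\Lambda^2\ln^2(8nK)}{K}.\tag{15}$$
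If this choice violates $s\Lambda\le1/2$, the right-hand side exceeds one, so (15) holds for all $K$.

The bound is uniform over states, interferometers and generators. A number of homodyne rounds polynomial in $n$, $N$ and the inverse accuracy can thus replace any photon-counting readout. We have not optimized the constants.

### C. Thermal noise and inefficient detectors

The probes of Ref. [5] are isothermal: $V=(2\bar n_t+1)SS^T$ with $S$ symplectic. Assume that all modes are accessible and that the phase has a quadratic generator. Taking the supremum over Gaussian strategies with any finite number of rounds, we find the complete classification
$$\sup F=\mathcal F\quad\Longleftrightarrow\quad\bar n_t=0\ \text{ or }\ \partial_\varphi V=0.\tag{16}$$
The pure case follows from (11), and the mixed case is proved in App. F. Purity is thus a necessary hypothesis of the main result.

Detector inefficiency is easily included in the setting of Eq. (12). A common efficiency $\eta_{\rm eff}$ is equivalent to a loss placed just after the Gaussian unitary. This loss preserves the vacuum and maps $|\chi\rangle\langle0|$ to $\eta_{\rm eff}^{\hat n/2}|\chi\rangle\langle0|$. The FI depends only on the state and its first derivative, so applying rule (6) to the attenuated derivative gives
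$$F_K\ge4\eta_{\rm eff}|\alpha|^2+\eta_{\rm eff}^2\Big(1-\frac1K\Big)\mathcal F_V.\tag{17}$$

## IV. Outlook and concluding remarks

We have shown that the measurement penalty of homodyne interferometry can be made arbitrarily small for every pure probe. Table I collects the results.

| Probe | Receiver | Relative deficit $1-F/\mathcal F$ | Eq. |
|---|---|---|---|
| Any pure state | Passive | Tends to zero | (8), (9) |
| Pure Gaussian | Passive | At most $2v/K$ | (11) |
| Pure Gaussian | Fixed Gaussian unitary, then passive | At most $\mathcal F_V/(K\mathcal F)$, sharp | (12), (13) |
| At most $n$ photons | Passive | $O(n^2(n+N)^2\ln^2(8nK)/K)$ | (15) |
| Mixed isothermal, $\partial_\varphi V\neq0$ | Any Gaussian strategy | Bounded away from zero | (16) |

*Table I. Phase sensitivity of adaptive homodyne detection with $K$ rounds.*

These statements are local. Rule (6) uses the working point, which would in practice come from a preliminary estimate [19]. We have also bounded optical rounds and not classical computation. The feedback requires only moment updates for Gaussian probes, but may be expensive to compute for many-photon states. The exact adaptive optimum for mixed probes remains open.

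## Appendix A: Conditional states

Consider one mode in the state $e^{za^\dagger}|0\rangle$. A round transmits $e^{\sqrt{1-h}\,za^\dagger}|0\rangle$. The amplitude of outcome $x$, divided by the vacuum amplitude, is
$$\exp\big(\sqrt h\,e^{-i\theta}xz-\tfrac12he^{-2i\theta}z^2\big).$$
The Kraus operator relative to $P_0$ is therefore $T(\sqrt h\,e^{-i\theta}x,-he^{-2i\theta},1-h)$. Composing rounds by means of $a\,u^{\hat n/2}=\sqrt u\,u^{\hat n/2}a$ gives (2) and (3), with $|w_{kj}|\le t_k$.

Suppose that $u>0$ and $u+|w_j|<1$ for all $j$. Resolving the identity in coherent states gives
$$\|T\|_2^2=\prod_j\int\frac{d^2z}{\pi}\exp\big[(u-1)|z|^2+\mathrm{Re}(2\beta_jz+w_jz^2)\big]<\infty.$$
The Gaussian decay also shows that $T$ is smooth in its parameters. Its adjoint maps the coherent states onto multiples of all displaced copies of one squeezed vacuum. These span a dense subspace, so $T$ is injective.

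Finally,
$$T(\beta,w,u)\psi=T(\beta/\sqrt\kappa,w/\kappa,u/\kappa)\,\kappa^{\hat n/2}\psi.$$
For a regular probe, $T\psi$ and $T\chi$ are thus smooth and nonzero throughout the domain
$$0<u<\kappa-\max_j|w_j|.\tag{A1}$$
The mean photon number of the normalized vector $T\psi$ is nondecreasing in $u$, because its derivative with respect to $\ln u$ is the photon-number variance.

## Appendix B: Information destroyed in one round

Condition on the first $k$ rounds and set $\hat\psi=\psi_k/\|\psi_k\|$ and $\hat\chi=\chi_k^\perp/\|\psi_k\|$. Let $X=(X_j(\theta_{k+1,j}))_j$ have its joint distribution in $\hat\psi$, and put $\tilde X=X-EX$ and $s=h_{k+1}/(1-h_{k+1})$. Assume
$$E|\tilde X|^{2l}\le l!\,\Lambda^l\qquad(l\ge1).\tag{B1}$$
We claim that, for $s\Lambda\le1/2$, rule (6) gives
$$E_\psi\big[(\mathrm{Im}\,\Delta M_{k+1})^2\,\big|\,\text{past}\big]\le3(s\Lambda)^2\|\hat\chi\|^2.\tag{B2}$$
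When averaging over the past we use $E_\psi\|\hat\chi\|^2=E_0\|\chi_k^\perp\|^2\le\|\chi\|^2$.

In terms of wave functions, define $f(X)=\mathrm{Im}[\hat\chi(X)/\hat\psi(X)]$, with $f=0$ where $\hat\psi$ vanishes. Then $Ef^2\le\|\hat\chi\|^2$. Orthogonality gives $Ef=0$, and (7) gives $E[fX]=0$.

The effect of an outcome is a Gaussian function of $X$. After rescaling and centering, the outcome is $y=\sqrt s\,\tilde X+\xi$, with $\xi$ an independent standard normal vector. Consequently
$$\mathrm{Im}\,\Delta M_{k+1}=\frac{E[f\,e^{\sqrt s\tilde X\cdot y-s|\tilde X|^2/2}]}{E[e^{\sqrt s\tilde X\cdot y-s|\tilde X|^2/2}]}.$$

The denominator is the density of $y$ relative to the standard normal law. By Jensen's inequality it is at least $e^{-s\Lambda/2}\ge e^{-1/4}$. The squared numerator, integrated against that law, equals
$$E\big[ff'e^{s\tilde X\cdot\tilde X'}\big]=\sum_{l\ge2}\frac{s^l}{l!}\big|E[f\tilde X^{\otimes l}]\big|^2\le\|\hat\chi\|^2\sum_{l\ge2}(s\Lambda)^l.$$
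Primes denote an independent copy, and the last step is Cauchy-Schwarz. The terms $l=0,1$ vanish by the conditions on $f$. Since $2e^{1/4}<3$, this proves (B2).

It remains to verify (B1). On vectors with at most $n$ photons, $\langle|X|^2\rangle\le4n+2N$, and each $X_j$ adds at most one photon. Iteration gives
$$\langle|X|^{2l}\rangle\le\prod_{i=0}^{l-1}(4n+2N+4i).\tag{B3}$$
Also $E|\tilde X|^{2l}\le4^lE|X|^{2l}$. Hence (B1) holds with $\Lambda=16n+8N$ for all states with at most $n\ge1$ photons. This class is preserved by the receiver.

For a regular state, sum (B3) to obtain $\langle e^{\varepsilon|X|^2}\rangle\le(1-4\varepsilon)^{-n-N/2}$ in the $n$-photon sector. Given $\kappa'>1$, choose $\varepsilon>0$ with $\kappa'(1-4\varepsilon)>1$. The triangle inequality over sectors and Cauchy-Schwarz yield
$$\|e^{\varepsilon|X|^2/2}\hat\psi\|\le C(\kappa',N)\,\|\kappa'^{\hat n/2}\hat\psi\|.$$
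Thus (B1) holds with a $\Lambda$ that depends only on $N$, $\kappa'$ and an upper bound on $\|\kappa'^{\hat n/2}\hat\psi\|$.

## Appendix C: Information left in the undetected light

### 1. Interpolation

Under $P_0$, realize $\sqrt{t_k-t_{k-1}}\,x_k$ as the increments of an $N$-dimensional Brownian motion $Y(t)$. Keep the phases constant within each round and set
$$d\beta_j=e^{-i\theta_j}dY_j,\qquad dw_j=-e^{-2i\theta_j}dt.$$
This extends $\psi_k$, $\chi_k$ and $\chi_k^\perp$ to intermediate times $t<1$. The added Brownian bridges carry no information about $\varphi$.

Any part of a round is itself a round of smaller reflectivity. Hence $\|\psi_t\|^2$ and $\|\chi_t\|^2$ remain $P_0$-martingales, and they extend $P_\psi$ and $P_\chi$ to the interpolated record. Let $m_t$ be the mean photon number of the normalized $\chi_t$. Averaging over an outcome amounts to discarding the reflected light, so
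$$E_\chi m_t=(1-t)m_0.\tag{C1}$$

### 2. Lyapunov function

For $\lambda\ge1$, let $\Phi=\lambda^{\hat n/2}\psi_t=T(\beta_t,w_t,\lambda(1-t))\psi$, within the domain (A1). Brackets denote expectations in the normalized $\Phi$. Write $\nu=\langle\hat n\rangle$ and $D=\langle\hat n^2\rangle-\nu^2$.

Change variables to $\tau=-\ln(1-t)$ and $dB=dY/\sqrt{1-t}$. Since $\partial_{w_j}T=\frac12\partial_{\beta_j}^2T$, the Itô correction cancels the $dw$ term, leaving
$$d\Phi=-\tfrac12\hat n\Phi\,d\tau+\lambda^{-1/2}\sum_je^{-i\theta_j}a_j\Phi\,dB_j.$$
Define $b_j=2\,\mathrm{Re}\big[e^{-i\theta_j}\langle(\hat n-\nu)a_j\rangle\big]$. Using $\sum_ja_j^\dagger\hat na_j=\hat n^2-\hat n$, we find
$$\frac{d\|\Phi\|^2}{\|\Phi\|^2}=-(1-\lambda^{-1})\nu\,d\tau+\lambda^{-1/2}\langle X\rangle\cdot dB,$$
$$\frac{d\langle\Phi|\hat n|\Phi\rangle}{\|\Phi\|^2}=-\big[(1-\lambda^{-1})\langle\hat n^2\rangle+\lambda^{-1}\nu\big]d\tau+\lambda^{-1/2}(b+\nu\langle X\rangle)\cdot dB.$$
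The quotient rule gives
$$d\nu=-\Big[(1-\lambda^{-1})D+\frac{\nu+b\cdot\langle X\rangle}{\lambda}\Big]d\tau+\lambda^{-1/2}b\cdot dB.\tag{C2}$$

Both $b$ and $\langle X\rangle$ are controlled by the number variance. Cauchy-Schwarz gives $|b|\le2\sqrt{\nu D}$. For any normalized linear combination $A$ of the $a_j$, the identity $A=[A,\hat n-\nu]$ gives
$$|\langle A\rangle|\le\sqrt D\,(\sqrt{\nu+1}+\sqrt\nu).$$
Hence $|\langle X\rangle|\le2\sqrt D(\sqrt{\nu+1}+\sqrt\nu)$, and $|b\cdot\langle X\rangle|\le(8\nu+2)D$.

Under $P_\chi$, Girsanov's theorem gives $B$ a drift equal to the mean quadrature vector of the normalized $\chi_t$, whose length is at most $2\sqrt{m_t}$. The additional drift of $\nu$ is at most
$$4\sqrt{\nu Dm_t/\lambda}\le4\nu D/\lambda+m_t.$$
The total drift of $\nu$ under $P_\chi$ is therefore at most
$$-\Big(1-\frac{12\nu+3}{\lambda}\Big)D-\frac\nu\lambda+m_t.\tag{C3}$$

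### 3. Bound on the residual

Suppose that $n\ge1$, $\lambda=12n+3$, and $\nu_t\le n$ between a fixed time $t_*$ and a stopping time $\sigma$. By (C3), the nonnegative process $e^{\tau/\lambda}\nu$ has drift at most $e^{\tau/\lambda}m_t$ on this interval. Localization, Fatou's lemma and (C1) give, for $t\ge t_*$,
$$E_\chi[\nu_t;\sigma>t]\le(n+2m_0)\Big(\frac{1-t}{1-t_*}\Big)^{1/\lambda}.$$

The ratio $\|\chi_t^\perp\|/\|\chi_t\|$ is the trace distance between the normalized states $\psi_t$ and $\chi_t$. The squared trace distance of a pure state from the vacuum is at most its mean photon number. For $\psi_t$ that number is at most $\nu_t$, by the monotonicity in App. A. The triangle inequality thus gives $\|\chi_t^\perp\|^2\le2\|\chi_t\|^2(\nu_t+m_t)$, and
$$E_0\big[\|\chi_t^\perp\|^2;\sigma>t\big]\le2(n+3m_0)\|\chi\|^2\Big(\frac{1-t}{1-t_*}\Big)^{1/\lambda}.\tag{C4}$$
For probes with at most $n$ photons we may take $t_*=0$ and $\sigma=\infty$, and $m_0\le n$. This is the second estimate in (14).

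## Appendix D: Proof of the main result

### 1. Regular probes

Assume without loss of generality that $\kappa\le2$, and put $u_0=(\kappa-1)/2$. Fix $R>0$ and let $\sigma$ be the first time at which $|\beta_t|=R$.

Under $P_\chi$, the process $\beta_t$ is the sum of a martingale with second moment $Nt$ and a drift of speed at most $2\sqrt{m_t/(1-t)}$. Doob's inequality, (C1) and Markov's inequality imply
$$P_\chi(\sigma\le t)\le\frac{2(\sqrt N+\sqrt{m_0})}{R}\qquad(t<1).\tag{D1}$$

By App. A, the mean photon number of the normalized $T(\beta,w,u_0)\psi$ is continuous on the compact set $|\beta|\le R$, $|w_j|\le1$. Let $n=n(R)\ge1$ be an upper bound, and set $\lambda=12n+3$ and $t_*=1-u_0/\lambda$. Monotonicity in $u$ gives $\nu_t\le n$ for $t_*\le t\le\sigma$. Thus (C4) applies with constants independent of $K$.

Next fix $0<\eta<(1-t_*)/2$. For $t\le\min(\sigma,1-\eta)$, both $\|\psi_t\|^{-1}$ and $\|(1+u_0)^{\hat n/2}\psi_t\|$ are bounded, again by compactness within (A1). Hence (B1) holds there with a constant $\Lambda(R,\eta)\ge1$ independent of $K$.

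Take $K\ge2\Lambda/\eta$, and let $k_*$ be the last index with $t_k\le1-\eta$, so that $1-t_{k_*}\le2\eta$. Let $\bar k$ be the smaller of $k_*$ and the first index with $t_k\ge\sigma$. Optional stopping shows that $F_K\ge4E_\psi(\mathrm{Re}\,M_{\bar k})^2$ and that the decomposition (5) holds at $\bar k$.

Every round up to $\bar k$ starts before $\sigma$ and has $s\le1/(K\eta)$, so (B2) bounds its loss. On $\{\sigma\le t_{k_*}\}$ we bound the residual by $\|\chi_{\bar k}\|^2$ and use (D1). On the complement we use (C4). Altogether,
$$1-\frac{F_K}{\mathcal F}\le\frac{3\Lambda^2}{K\eta^2}+2(n+3m_0)\Big(\frac{2\eta}{1-t_*}\Big)^{1/\lambda}+\frac{2(\sqrt N+\sqrt{m_0})}{R}.$$
Letting $K\to\infty$, then $\eta\to0$, and then $R\to\infty$ proves (8).

### 2. Arbitrary probes

The initial heterodyne tap consists of two rounds, each detecting a fraction $\delta/2$, at phases $0$ and $\pi/2$. By (2) it has $w=0$, so
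$$\psi_\delta=T(\beta,0,1-\delta)\psi,\qquad\chi_\delta=T(\beta,0,1-\delta)\chi.$$
By App. A these vectors are nonzero, and they are regular with any $1<\kappa<1/(1-\delta)$.

For each outcome, (8) shows that the conditional FI converges to its upper bound $4\|\chi_\delta^\perp\|^2/\|\psi_\delta\|^2$. The chain rule for the FI and dominated convergence yield
$$\lim_{K\to\infty}F_{\delta,K}=\mathcal F-4E_\psi(\mathrm{Im}\,M_\delta)^2.$$

As $\delta\to0$, the beam splitters converge strongly to the identity. Regarded as functions of the standard normal outcomes, $\psi_\delta\to\psi$ and $\chi_\delta\to\chi$ in $L^2(P_0)$. With $\hat\psi_\delta=\psi_\delta/\|\psi_\delta\|$,
$$E_\psi|M_\delta|^2=E_0|\langle\hat\psi_\delta|\chi_\delta\rangle|^2\le2E_0\|\chi_\delta-\chi\|^2+2E_0|\langle\hat\psi_\delta|\chi\rangle|^2.$$
The first term tends to zero. The second has a bounded integrand that tends in probability to $|\langle\psi|\chi\rangle|^2=0$. This proves (9).

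## Appendix E: Pure Gaussian resources

### 1. Representation of a Gaussian strategy

We may take all ancillas pure and measure all remaining modes in the last round, since neither change decreases $F$. The uniform receiver already has this form. Gaussian wave functions have no zeros, so (5) holds with $F_{\rm Res}=0$.

The effect of a given record is that of the nonadaptive circuit with the settings used along that record. Let $\Psi$ be the state of the probe and ancillas, and regard the outcomes $x_k$ as commuting quadratures in the Heisenberg picture. Subtract from $x_k$ its conditional mean given earlier rounds, and multiply by $S_k^{-1/2}$, where $S_k$ is its conditional covariance. Call the result $\xi_k$.

Write $\xi_k=d_k+d_k^\dagger$ with $d_k\Psi=0$. The components of all the $d_k$ form a complete canonical set, so
$$c^\dagger=\sum_kU_kd_k^\dagger,\qquad\sum_kU_kU_k^\dagger=I.\tag{E1}$$
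For individual components, $d_i^\dagger\Psi=\xi_i\Psi$ and $d_i^\dagger d_j^\dagger\Psi=(\xi_i\xi_j-\delta_{ij})\Psi$. Substituting in (10) and averaging over later rounds gives
$$\Delta M_k=\gamma_k^TU_k\xi_k+\tfrac12\big[\xi_k^TU_k^TZU_k\xi_k-\mathrm{Tr}(U_k^TZU_k)\big],\tag{E2}$$
where $\gamma_k=\alpha+Z\zeta_{k-1}$ and $\zeta_k=\sum_{l\le k}U_l\xi_l$. In the adaptive strategy, $U_k$ is determined by the past, and $\xi_k$ is standard normal given the past. Equation (E1) holds on every record.

### 2. Achievable bounds

Condition (7) makes $\mathrm{Im}\,\Delta M_k$ conditionally uncorrelated with $x_k$. The linear term of (E2) is therefore real, and
$$E_\psi[(\mathrm{Im}\,\Delta M_k)^2|\text{past}]=\tfrac12\|\mathrm{Im}\,U_k^TZU_k\|_2^2\le\tfrac12\|U_k\|^2\|ZU_k\|_2^2.$$
Summing with (E1) gives $F_{\rm Meas}\le\mathcal F_V\sup\|U_k\|^2$, with the supremum taken over rounds and records.

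For the uniform receiver, $x_k=C_k^T\mathbf R+\text{(vacuum terms)}$, where $\mathbf R$ collects the probe quadratures and $C_k^TC_k=I/K$. Put $\Delta=V-I$ and $J_k=\sum_{l\le k}C_lC_l^T$, so that $0\le J_k\le I$. For fixed settings, $\mathrm{Cov}(x_k,x_l)=\delta_{kl}I+C_k^T\Delta C_l$.

Gaussian conditioning and the Woodbury identity show that the probe part of $\xi_k$ is $S_k^{-1/2}Q_k^T(\mathbf R-\langle\mathbf R\rangle)$, with
$$Q_k=(I+J_{k-1}\Delta)^{-1}C_k,\qquad S_k=I+C_k^T\Delta Q_k.$$
These formulas also imply $Q_kS_k^{-1}=(I+J_k\Delta)^{-1}C_k$.

Applied to $\Psi$, the probe parts have a Gram matrix $G_k$ of norm $\|U_k\|^2$, with
$$\mathrm{Re}\,G_k=S_k^{-1/2}Q_k^TVQ_kS_k^{-1/2}.$$
If $V=I$, the probe parts commute and $G_k=I/K$, which proves (12). In general $G_k\le2\,\mathrm{Re}\,G_k$, and $\mathrm{Re}\,G_k$ is similar to
$$\big[V^{1/2}(I+J_k\Delta)^{-1}C_k\big]^T\big[V^{1/2}(I+J_{k-1}\Delta)^{-1}C_k\big].\tag{E3}$$

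For $0\le J\le I$ we have $2(I+J\Delta)=(V+I)+(2J-I)(V-I)$. Thus, for real $p\ne0$,
$$|(I+J\Delta)p|\ge\frac{|(V+I)p|-|(V-I)p|}{2}=\frac{2|V^{1/2}p|^2}{|(V+I)p|+|(V-I)p|}\ge\frac{|V^{1/2}p|}{\sqrt v}.$$
The last step uses $|(V\pm I)p|\le v^{-1/2}(v\pm1)|V^{1/2}p|$. Each bracket in (E3) therefore has norm at most $\sqrt{v/K}$. Hence $\|U_k\|^2\le2v/K$, which proves (11).

### 3. Converse bounds

Take $N=1$ and any Gaussian strategy. Write $g_k=U_kU_k^\dagger$, so that $\sum_kg_k=1$. When $\gamma_k\neq0$, define $\omega_k$ and $e_k$ by
$$\gamma_k^2U_kU_k^T=|\gamma_k|^2g_k\omega_k,\qquad e_k=\frac{Z^2|\gamma_k|^4}{|Z|^2\gamma_k^4},$$
where $|\omega_k|\le1$. By (E2), the conditional loss $\ell_k=E_\psi[(\mathrm{Im}\,\Delta M_k)^2|\text{past}]$ is
$$\ell_k=\tfrac12g_k|\gamma_k|^2(1-\mathrm{Re}\,\omega_k)+\tfrac14g_k^2|Z|^2\big[1-\mathrm{Re}(e_k\omega_k^2)\big].\tag{E4}$$
We have $1+\mathrm{Re}\,\omega^2\ge2(\mathrm{Re}\,\omega)^2\ge2-4(1-\mathrm{Re}\,\omega)$. Consequently, whenever $|\gamma_k|^2\ge2|Z|^2$,
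$$\ell_k\ge\tfrac14g_k^2|Z|^2\big(2-|1+e_k|\big).$$

The martingale $\zeta_k$ has $E_\psi|\zeta_K|^2=1$, so $\max_k|\zeta_k|\le A$ with probability at least $1-A^{-2}$. For the probe in Sect. III A, on this event, $|\gamma_k|\to\infty$ and $e_k\to-1$ as $\mu\to\infty$. The convergence is uniform in $k$, $K$ and the strategy. Since $\sum_kg_k^2\ge1/K$,
$$F_{\rm Meas}\ge(1-A^{-2})(2-o(1))\frac{|Z|^2}{K}.$$
Choosing $A$ and then $\mu$ large proves (13).

For $K=1$ we have $g_1=1$, $\gamma_1=\alpha$ and $e_1=-1$. If $|\alpha|=|Z|$ and $x=\mathrm{Re}\,\omega_1$, then (E4) gives
$$F_{\rm Meas}\ge2|Z|^2(1-x+x^2)\ge\tfrac32|Z|^2=\mathcal F/4.$$

## Appendix F: Mixed isothermal resources

After a fixed Gaussian unitary, the state is $\rho\propto q^{\hat n}$ with $q=\bar n_t/(\bar n_t+1)\in(0,1)$. An operator $O$ that raises the photon number by $l$ satisfies
$$[O,\rho]=\frac{1-q^l}{1+q^l}\{O,\rho\}.$$
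The symmetric logarithmic derivative, defined by $2\partial_\varphi\rho=\{L,\rho\}$, therefore has the form
$$L=a^{\dagger T}Za^\dagger+a^TZa+\ell^Ta^\dagger+\bar\ell^Ta.$$
We have used a passive rotation to make $Z=\mathrm{diag}(z_1,\dots,z_N)$ with $z_1\ge\dots\ge z_N\ge0$. If $\partial_\varphi V=0$, then $Z=0$, and homodyning the quadrature $L$ attains the QFI [1,2]. Otherwise $z_1>0$, which we now assume.

Refine a Gaussian strategy as in App. E. Its effects are $|\phi\rangle\langle\phi|$, where $\phi\propto\exp(b^Ta^\dagger+\frac12a^{\dagger T}Wa^\dagger)|0\rangle$ may be nonnormalizable and $W$ is symmetric with $\|W\|\le1$. Let $\Gamma$ be the normalized Gaussian state proportional to $\rho^{1/2}\phi$, and put $\tilde L=\rho^{1/2}L\rho^{-1/2}$. Averaging over outcomes gives
$$E|\Gamma\rangle\langle\Gamma|=\rho,\qquad\mathcal F=E\|\tilde L\Gamma\|^2,\qquad F=E\big(\mathrm{Re}\langle\Gamma|\tilde L|\Gamma\rangle\big)^2.\tag{F1}$$

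Let $\mu=\langle\Gamma|a|\Gamma\rangle$ and $A=a-\mu$. Using $A\Gamma=qWA^\dagger\Gamma$, we obtain
$$\tilde L\Gamma=\big(\text{const}+f_1^TA^\dagger+A^{\dagger T}f_2A^\dagger\big)\Gamma,$$
$$f_1=2qZ\bar\mu+2WZ\mu+\sqrt q\,(\ell+W\bar\ell),\qquad f_2=q(Z+WZW).$$
In terms of canonical annihilators $c$ of $\Gamma$, write $A^\dagger=Gc^\dagger+G'c$. The commutation relations give $GG^\dagger\ge I$. The components of $\tilde L\Gamma$ with one and two excitations then show that
$$\mathcal F-F\ge E\big(|f_1|^2+2\|f_2\|_2^2\big).\tag{F2}$$

Suppose that a sequence of strategies has $F\to\mathcal F$. Then $f_1$ and $f_2$ tend to zero in probability. A symmetric contraction satisfying $WZW=-Z$ has two properties:

1. It is isometric on the range of $Z$, because $\|Z\|_2=\|WZW\|_2\le\|WZ\|_2\le\|Z\|_2$.
2. It has $\mathrm{Re}\,W_{11}=0$, because $\sum_jz_jW_{1j}^2=-z_1$ and $\sum_j|W_{1j}|^2\le1$.

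The symmetric contractions form a compact set. Hence, with probability tending to one,
$$|WZ\mu|\ge\tfrac12(1+q)|Z\mu|,\qquad\mathrm{Re}\,W_{11}\le\tfrac12,\qquad|f_1|\le1.$$
The first and third conditions give $(1-q)|Z\mu|\le1+2|\ell|$. The mean of $X_1(0)$ in $\Gamma$ is therefore bounded by a constant $C$ independent of the strategy.

The covariance matrix of $\Gamma$ is $(I+q\mathcal W)(I-q\mathcal W)^{-1}$, where
$$\mathcal W=\begin{pmatrix}\mathrm{Re}\,W&\mathrm{Im}\,W\\\mathrm{Im}\,W&-\mathrm{Re}\,W\end{pmatrix},\qquad\|\mathcal W\|\le1.$$
Put $v_T=(1+q)/(1-q)$, and bound the convex function $(1+qx)/(1-qx)$ by its chord on $[-1,1]$. The second condition then bounds the variance of $X_1(0)$ in $\Gamma$ by
$$v'=\tfrac14(3v_T+v_T^{-1})<v_T.$$

By (F1), the average of these normal distributions is the centered normal distribution of variance $v_T$. In the limit, its upper tail beyond any point larger than $C$ would be bounded by that of a normal distribution with mean $C$ and variance $v'$. This fails for sufficiently distant points. Hence $\sup F<\mathcal F$, which completes the proof of (16).
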